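\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\p}{\mathfrak p}
\newcommand{\cR}{\mathcal R}
\newcommand{\Kd}{K^{(d)}_{\mathrm{ab}}}
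\newcommand{\eps}{\varepsilon}

\title{Ramification of abelian points and rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bombieri and Zannier, the height tends to infinity with the degree in an abelian extension of finite exponent of a number field. The slowest possible growth has order $\log\log(\mathrm{degree})$, and it occurs on the projective line. We determine all projective varieties on which it occurs, allowing a finite extension of the ground field: they are exactly those that contain a rational curve. In particular, the growth is strictly faster on every abelian variety and on every curve of positive genus. We deduce this from a bound, uniform in the ground field, for the number of large primes that ramify in the field generated by an abelian point. The bound holds outside finitely many uniruled subvarieties.
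\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, let $d\ge2$, and let $\Kd$ be the maximal abelian subextension of the compositum of all extensions of $K$ of degree at most $d$. Let $X\subseteq\PP^N$ be a projective variety. How small can the height of a point $P\in X(\Kd)$ be in terms of its degree $\deg_KP=[K(P):K]$? And how does the answer depend on the geometry of $X$?

Bombieri and Zannier~\cite{BZ} proved that $\Kd$ has the Northcott property, so the height tends to infinity with the degree. Widmer~\cite{Wid} gave another proof, based on Silverman's inequality~\cite{Sil}. The reason is that a field of large degree is ramified at a large prime, and such a prime forces the height to be large. Quantitatively, this gives
\begin{equation}\label{eq:basic}
h(P)\gg_{K,d}\log\log\deg_KP
\end{equation}
for points of large degree. Recently Man, Technau, Widmer and Yatsyna~\cite{MTWY} proved bounds of the same shape in composita of rings of integers. They observed that sums of radicals, such as $\sqrt2+\sqrt3+\dots+\sqrt{p_n}$, attain this order of magnitude, and they raised the Lehmer-type problem of finding the correct dependence on the degree for algebraic numbers.

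We study the geometric side of this problem, namely on which varieties the order in~\eqref{eq:basic} is attained. We have not found this question in print, and as far as we know its answer was not known even for elliptic curves. The results of Baker and Silverman~\cite{BS} on abelian varieties, and of Ferraguti and Pagano~\cite{FP} on rational maps, hold over the whole abelian closure of $K$, but they bound the canonical height from below by a constant. We give a complete answer.

\begin{introthm}
Let $K$ be a number field, let $X\subseteq\PP^N$ be a projective variety over $K$ and let $d\ge2$.
\begin{enumerate}
\item For every $C>0$, all positive-dimensional components of the Zariski closure of
$$\{P\in X(\Kd)\colon h(P)\le C\log\log(2+\deg_KP)\}$$
are uniruled. Hence, if $X_{\Qb}$ contains no rational curve, then
$$\frac{h(P)}{\log\log\deg_KP}\to\infty\quad\text{as }\deg_KP\to\infty,\ P\in X(\Kd).$$
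\item If $X_{\Qb}$ contains a rational curve then, after a finite extension of $K$, the set in (1) is infinite for some $C$.
\end{enumerate}
\end{introthm}

Thus on an abelian variety, or on a curve of positive genus, the exponential height eventually exceeds every power of $\log\deg_KP$.

Theorem~\ref{thm:growth} follows from a statement about ramification, in which neither the exponent nor the ground field is fixed. We say that $P\in\PP^N(\Qb)$ is \emph{abelian over $K$} if $K(P)/K$ is an abelian extension.

\begin{definition}
Let $L/K$ be an abelian extension of number fields, and let $\p$ be a prime of $K$ with ramification index $e_\p$ in $L$. The \emph{weight} of $\p$ is
$$w_\p=\frac{\log N\p}{e_\p[K:\Q]}=\frac1{[L:\Q]}\sum_{\mathfrak P\mid\p}\log N\mathfrak P.$$
\end{definition}

Let $Y\subseteq\PP^N$ be irreducible of positive dimension, let $\pi\colon Y'\to Y$ be a resolution and let $H$ be the hyperplane class. The \emph{Fujita invariant} $a(Y)$ is the infimum of the real numbers $t$ such that $K_{Y'}+t\pi^*H$ is pseudo-effective. By~\cite[Corollary~0.3]{BDPP}, a smooth complex projective variety is uniruled if and only if its canonical class is not pseudo-effective. Hence $Y$ is uniruled if and only if $a(Y)>0$.

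\begin{introthm}
Let $X\subseteq\PP^N$ be a projective variety over $\Qb$ and let $\eps>0$. There exist an integer $B$ and a closed subset $Z\subseteq X$, possibly empty, with the following properties.
\begin{enumerate}
\item Every irreducible component $Y$ of $Z$ has positive dimension and satisfies $a(Y)\ge\eps$. In particular, it is uniruled.
\item If $K$ is any number field and $P\in(X\setminus Z)(\Qb)$ is abelian over $K$, then fewer than $B$ primes of $K$ ramify in $K(P)$ with weight at least $\eps h(P)+B$.
\end{enumerate}
\end{introthm}

For example, the field generated by a multiquadratic point $P$ of a fixed abelian variety is ramified at only $O_\eps(1)$ primes larger than $e^{\eps h(P)}$. This is false on $\PP^1$, and Example~\ref{ex:sharp} shows that the bound for $a(Y)$ is optimal up to a factor $2$. The Fujita invariant plays here the role that it has in the conjectures of Batyrev and Manin~\cite{BM} on rational points.

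The arithmetic input is that in an abelian extension an inertia element gives a congruence at \emph{all} primes above $\p$, which can then be compared with the height. Ferraguti, Ostafe and Zannier use this comparison, one prime at a time, to prove their finite ramification theorem for abelian points in backward orbits~\cite{FOZ}. In Section~\ref{sec:cube} we make it for $k$ primes at once. The conjugates of $P$ then form a $k$-dimensional cube, and the height bounds the ranks of certain matrices attached to this cube. As in Kronecker's theorem on Hankel matrices, these ranks behave like the degree of a rational function. In Section~\ref{sec:height} we turn them into a height function, in the spirit of the globally valued fields of~\cite{BDHS}. In Section~\ref{sec:deform} we deform the cube while keeping one of its faces fixed. This step is modelled on Mori's bend and break~\cite{Mori}, and it uses a variant of Seidenberg's argument~\cite{Sei} on derivations and integral closure. The theorems are proved in Section~\ref{sec:proofs}.

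The proof is not effective, and it does not give the true order of growth on a variety without rational curves. It also says nothing on the question of~\cite{BZ} about non-abelian composita.

\subsection*{Notation}
We fix an embedding $\Qb\subseteq\C$, and we denote by $h$ the absolute logarithmic Weil height. Zariski closures and irreducible components are taken over $\Qb$. We write $t^+=\max(t,0)$. We let $Q_k=\{0,1\}^k$, and we view $Q=\bigcup_kQ_k$ as the set of finitely supported sequences of zeros and ones.

\section{Ramification and functions on a cube}\label{sec:cube}

In this section $L/K$ is an abelian extension of number fields. All primes $\mathfrak P$ of $L$ above a prime $\p$ of $K$ have the same inertia group. If $\sigma$ belongs to it, then $\sigma\beta\equiv\beta\bmod\mathfrak P$ for every such $\mathfrak P$ and every $\mathfrak P$-integral $\beta\in L$.

\begin{lemma}\label{lem:one}
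Let $\alpha\in L$ and $\sigma\in\gal(L/K)$ satisfy $\sigma\alpha\ne\alpha$. The primes of $K$ whose inertia group contains $\sigma$ have total weight at most $2h(\alpha)+\log2$.
\end{lemma}

\begin{proof}
The quotient $|\sigma\alpha-\alpha|_v/\bigl(\max(1,|\alpha|_v)\max(1,|\sigma\alpha|_v)\bigr)$ is at most $2$ at the infinite places and at most $1$ at the finite ones. Above the primes in the statement it is at most the absolute value of a uniformizer, by the congruence applied to $\alpha$ or to $1/\alpha$. The claim follows from the product formula.
\end{proof}

Let $F$ be a field and let $R$ be the algebra of functions $Q_k\to F$. It has the basis $x^S=\prod_{i\in S}x_i$, where $S\subseteq\{1,\dots,k\}$. For $j\in\Z$, let $R_j$ be the span of the $x^S$ with $|S|\le j$.

\begin{definition}
For $f\in R$ we set
$$\rho_k(f)=2^{-k}\sum_{j\in\Z}\dim\frac{R_j+fR_j}{R_j}.$$
\end{definition}

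The $j$-th term is also the codimension in $R_j$ of $\{b\in R_j\colon fb\in R_j\}$. Hence
\begin{equation}\label{eq:field}
\rho_k(f+f'),\ \rho_k(ff')\le\rho_k(f)+\rho_k(f'),\qquad\rho_k(1/f)=\rho_k(f),
\end{equation}
where in the last equality $f$ vanishes nowhere. A derivation $\partial$ of $F$ acts pointwise on $R$ and preserves each $R_j$. The identity $b\,\partial f=\partial(fb)-f\partial b$ then gives
\begin{equation}\label{eq:der}
\rho_k(\partial f)\le2\rho_k(f).
\end{equation}

\begin{proposition}\label{prop:rank}
Let $\p_1,\dots,\p_k$ be distinct primes of $K$ of weight at least $w>0$, and let $\sigma_i$ belong to the inertia group of $\p_i$. Let $\alpha\in L$, and define $f\colon Q_k\to L$ by $f(x)=\sigma_1^{x_1}\cdots\sigma_k^{x_k}\alpha$. Then
$$w\,\rho_k(f)\le h(\alpha)+\frac k2\log2.$$
\end{proposition}

\begin{proof}
Put $M=2^k$. Among the functions $x^S$ and $fx^S$, choose a basis of $R$ whose members with $|S|\le j$ form a basis of $R_j+fR_j$, for every $j$. Let $n_i$ be the number of members with $i\in S$. Then
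\begin{equation}\label{eq:count}
\sum_{i=1}^kn_i=\sum_{j\ge0}\bigl(M-\dim(R_j+fR_j)\bigr)=\frac{kM}2-M\rho_k(f).
\end{equation}
Let $\Delta\neq0$ be the determinant of the matrix of values of this basis, with rows indexed by $Q_k$. The entries in the row $x$ are $0$, $1$ or $f(x)$. Hence
$$|\Delta|_v\le\prod_x\max(1,|f(x)|_v)$$
at the finite places. At the infinite places the same holds with an extra factor $M^{M/2}$, by Hadamard's inequality.

Now let $v$ correspond to a prime $\mathfrak P$ above $\p_i$. Divide the row $x$ by $f(x)$ whenever $|f(x)|_v>1$, so that the matrix becomes $\mathfrak P$-integral. Pair the rows that differ only in the $i$-th coordinate. Since $\sigma_i$ lies in the inertia group of $\mathfrak P$, two paired rows are congruent modulo $\mathfrak P$ in all columns with $i\notin S$. The reduction of the matrix therefore has rank at most $M/2+n_i$, and its determinant is divisible by $\mathfrak P^{(M/2-n_i)^+}$. The product formula gives
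$$\sum_{i=1}^kw_{\p_i}\Bigl(\frac M2-n_i\Bigr)^+\le Mh(\alpha)+\frac M2\log M.$$
By~\eqref{eq:count}, the left-hand side is at least $wM\rho_k(f)$.
\end{proof}

\section{A height built from filtrations}\label{sec:height}

In this section we show that a field of functions with bounded $\rho_k$ behaves like the function field of a curve with a marked point. The marked point will be the zero of an auxiliary variable $z$.

\begin{definition}
A \emph{cube field} is a finitely generated extension $E$ of $\C$, together with $\C$-embeddings $\iota_x$ of $E$ into a field $F$, indexed by $x\in Q$, such that $\rho_k(f)$ is bounded in $k$ for each $f\in E$. Here $f$ is identified with the function $x\mapsto\iota_x(f)$.
\end{definition}

We fix a cube field $E$. Notice that its nonzero elements vanish nowhere on $Q$.

A \emph{filtration} is an increasing chain $\Lambda=(\Lambda_j)_{j\in\Z}$ of subspaces of $R$, equal to $0$ for small $j$ and to $R$ for large $j$. Sums, intersections and inclusions are understood termwise. We write $\cR=(R_j)_j$, and we define
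$$\chi(\Lambda)=2^{-k}\sum_j(\dim\Lambda_j-\dim R_j),\qquad\ex(\Lambda,\Lambda')=\chi(\Lambda+\Lambda')-\chi(\Lambda').$$
We have
\begin{equation}\label{eq:modular}
\chi(\Lambda+\Lambda')+\chi(\Lambda\cap\Lambda')=\chi(\Lambda)+\chi(\Lambda').
\end{equation}
The \emph{excess} $\ex(\Lambda,\Lambda')$ measures the failure of the inclusion $\Lambda\subseteq\Lambda'$. It satisfies the triangle inequality. It is subadditive for sums in the first argument and for intersections in the second.

Let $z$ be an indeterminate. The group $\Gamma=E^\times z^\Z$ acts on filtrations by $(fz^c\Lambda)_j=f\Lambda_{j-c}$. This action preserves the excess, and $\chi(fz^c\Lambda)=\chi(\Lambda)-c$. Moreover $z\Lambda\subseteq\Lambda$ and $\ex(f\cR,\cR)=\rho_k(f)$.

In the rest of this section we only use filtrations obtained from $\cR$ by finitely many sums, intersections and multiplications by elements of $\Gamma$. Such an expression makes sense for every $k$, and by induction $\ex(\Lambda,\cR)$ and $\ex(\cR,\Lambda)$ are bounded in $k$. We fix a non-principal ultrafilter, and from now on $\chi$ and $\ex$ denote the limits along it as $k\to\infty$. All the properties above pass to the limit.

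For $g\in E^\times$ and integers $a\le b$, set
$$A_{[a,b]}=\sum_{i=a}^bg^i\cR,\qquad I_{[a,b]}=\bigcap_{i=a}^bg^i\cR,\qquad\phi(r)=\chi(A_{[0,r]}),\qquad\psi(r)=-\chi(I_{[0,r]}).$$

\begin{lemma}\label{lem:overlap}
As $r\to\infty$ we have
\begin{align*}
\ex(A_{[-r,0]}\cap A_{[0,r]},\cR)&=2\phi(r)-\phi(2r)=o(r),\\
\ex(\cR,I_{[-r,0]}+I_{[0,r]})&=2\psi(r)-\psi(2r)=o(r).
\end{align*}
Moreover, if $a,b,a+b\in E^\times$, then $\ex((a+b)^r\cR,a^r\cR+b^r\cR)=o(r)$.
\end{lemma}

\begin{proof}
The filtration $A_{[-r,0]}\cap A_{[0,s]}$ contains $\cR$. By~\eqref{eq:modular}, its excess over $\cR$ is $\phi(r)+\phi(s)-\phi(r+s)$. Hence $\phi$ is subadditive and $\phi(r)/r$ converges, which gives the first line. The second line follows in the same way from $I_{[-r,0]}+I_{[0,s]}\subseteq\cR$.

For the last claim we may assume $a=1$ and $b=g$. Then $(1+g)^rI_{[-r,0]}\subseteq\cR$ and $(1+g)^rI_{[0,r]}\subseteq g^r\cR$, so the claim follows from the second line.
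\end{proof}

For $a,b\in\Gamma$ the sequence $\ex(b^r\cR,a^r\cR)$ is subadditive. Therefore the limit
$$\tau(a,b)=\lim_{r\to\infty}\frac1r\chi(a^r\cR+b^r\cR)$$
exists, and
\begin{equation}\label{eq:tau}
\tau(a,b)\le\chi(a\cR+b\cR).
\end{equation}

Let $\mathcal V$ be the set of real valuations $v$ of $E(z)$ that are trivial on $\C$ and satisfy $v(z)\ge0$. For a nonempty finite set $W\subseteq\Gamma$, let $\mu_W$ be the function $v\mapsto-\min_{a\in W}v(a)$. Let $\mathcal E$ be the space of real functions on $\mathcal V$ that are bounded in absolute value by a finite sum of functions $v\mapsto|v(a)|$, with $a\in\Gamma$.

\begin{proposition}\label{prop:ell}
There is a $\Q$-linear map $\ell\colon\mathcal E\to\R$, nonnegative on nonnegative functions, with the following properties.
\begin{enumerate}
\item For $a,b\in\Gamma$ we have $\ell(\mu_{\{a,b\}})=\tau(a,b)$. In particular $\ell(v(z))=1$, and $\ell(v(f))=0$ for $f\in E^\times$.
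\item If $a,b\in E^\times$ and $W\subseteq\Gamma$ is finite and nonempty, then
$$\ell(\mu_{\{a,b\}\cup W})\le\sup_n\ell(\mu_{\{a+nb\}\cup W}),$$
where $n$ runs over the positive integers with $a+nb\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a nonempty finite $W\subseteq\Gamma$, put
$$\hgt(W)=\limsup_{r\to\infty}\frac1r\chi\Bigl(\sum_{c\in W}c^r\cR\Bigr).$$
If $a\in\Gamma$ lies in the $\C[z]$-span of $W$, then it is a $\C$-linear combination of elements $z^jc$, with $j\ge0$ and $c\in W$, that have the same degree in $z$. By the last claim of Lemma~\ref{lem:overlap}, adding $a$ to $W$ does not change $\hgt(W)$. Hence
\begin{equation}\label{eq:span}
\hgt(W')\le\hgt(W)\quad\text{if $W'$ lies in the $\C[z]$-span of $W$}.
\end{equation}

Next we show that
\begin{equation}\label{eq:add}
\hgt(\{a,b\}\cdot W)=\tau(a,b)+\hgt(W).
\end{equation}
We may assume $a=1$. Put $\delta_r(\Lambda)=\ex(b^r\Lambda,\Lambda)-r\tau(1,b)$. For every $s\geq1$, the triangle inequality gives
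$$\ex(b^{rs}\cR,\cR)\le\ex(\cR,\Lambda)+s\ex(b^r\Lambda,\Lambda)+\ex(\Lambda,\cR).$$
Letting $s\to\infty$, we find $\delta_r(\Lambda)\ge0$. On the other hand,~\eqref{eq:modular} gives
$$\delta_r(\Lambda+\Lambda')+\delta_r(\Lambda\cap\Lambda')\le\delta_r(\Lambda)+\delta_r(\Lambda').$$
Since $\delta_r$ is $\Gamma$-invariant, we get $0\le\delta_r(\sum_{c\in W}c^r\cR)\le|W|\,\delta_r(\cR)=o(r)$. This proves~\eqref{eq:add}.

Now let $\Pi=\prod_i\{a_i,b_i\}$ and $\Pi'=\prod_j\{a'_j,b'_j\}$ be finite products of pairs, and suppose that $\mu_\Pi\le\mu_{\Pi'}$. Let $T$ be an indeterminate. Every real valuation of $E(z,T)$ that is nonnegative on the ring $\C[z][\Pi'T]$ is nonnegative on $\Pi T$. As this ring is a Noetherian domain, the valuative criterion shows that the elements of $\Pi T$ are integral over it. Hence there is $n_0$ such that, for all $n\ge n_0$, the set $\Pi^n$ lies in the $\C[z]$-span of $\Pi'^{\,n-n_0}(\Pi\cup\Pi')^{n_0}$. Applying~\eqref{eq:span} and~\eqref{eq:add}, and letting $n\to\infty$, we obtain
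$$\sum_i\tau(a_i,b_i)\le\sum_j\tau(a'_j,b'_j).$$
Since $\mu_\Pi=\sum_i\mu_{\{a_i,b_i\}}$, this shows that $\mu_{\{a,b\}}\mapsto\tau(a,b)$ defines a positive linear map on the $\Q$-span of the functions $\mu_{\{a,b\}}$. Every element of $\mathcal E$ is bounded by an element of this span, because $|v(a)|=\mu_{\{a,1/a\}}(v)$. By the Hahn--Banach theorem, the map extends to a positive $\Q$-linear map $\ell$ on $\mathcal E$. This proves (1), the last assertions being the case $a=b$.

For (2), notice that for each $v$ we have $v(a+nb)=\min(v(a),v(b))$ for all $n\geq1$ with at most one exception. Summing over $M$ values of $n$ gives
$$\sum_n\mu_{\{a+nb\}\cup W}\ge(M-1)\mu_{\{a,b\}\cup W}+\mu_W.$$
Apply $\ell$ and let $M\to\infty$.
\end{proof}

For $g\in E\setminus\C$ and $r\ge1$, we define
$$\kappa_g(r)=\bigl(\chi(\cR+g^{2r}\cR)-2r\tau(1,g)\bigr)+2\bigl(2\phi(r)-\phi(2r)\bigr)+\bigl(2\psi(2r)-\psi(4r)\bigr).$$
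This number depends only on $r$ and on the function $g$ on $Q$, and $\kappa_g(r)=o(r)$.

\begin{lemma}\label{lem:poles}
Let $g\in E\setminus\C$, $U\in E^\times$ and $c\in\Z$. If $\ex(UI_{[-r,0]},z^cA_{[0,r]})=0$, then
$$\ell\Bigl(\bigl(c\,v(z)-v(U)+2r\min(0,v(g))\bigr)^+\Bigr)\le\kappa_g(r).$$
\end{lemma}

\begin{proof}
Put $U'=U/z^c$ and $G=g^{2r}$. Since $I_{[-2r,0]}=I_{[-r,0]}\cap g^{-r}I_{[-r,0]}$, the filtration $U'I_{[-2r,0]}$ has excess $0$ over $A_{[0,r]}\cap A_{[-r,0]}$. By Lemma~\ref{lem:overlap}, its excess over $\cR$ is at most $2\phi(r)-\phi(2r)$. Multiplying by $G$, we get the same bound for the excess of $U'I_{[0,2r]}$ over $G\cR$. Using Lemma~\ref{lem:overlap} once more, we find
$$\ex(U'\cR,\cR+G\cR)\le2\bigl(2\phi(r)-\phi(2r)\bigr)+2\psi(2r)-\psi(4r).$$
Proposition~\ref{prop:ell} and~\eqref{eq:tau} now give
$$\ell(\mu_{\{1,G,U'\}})\le\sup_n\tau(1+nG,U')\le\chi(\cR+G\cR+U'\cR)\le2r\tau(1,g)+\kappa_g(r).$$
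Finally, $\ell(\mu_{\{1,G\}})=2r\tau(1,g)$, and the function in the statement is $\mu_{\{1,G,U'\}}-\mu_{\{1,G\}}$.
\end{proof}

\section{Generic cubes and their deformations}\label{sec:deform}

Fix $\eps>0$. For an integer $B\ge1$, let $\Sigma_B$ be the set of $P\in\PP^N(\Qb)$ with the following property: $P$ is abelian over some number field $K$, and at least $B$ primes of $K$ ramify in $K(P)$ with weight at least $\eps h(P)+B$.

Throughout the section, $Y\subseteq\PP^N$ is an irreducible variety over $\Qb$ such that $\Sigma_B\cap Y$ is Zariski dense in $Y$ for every $B$. We may assume that the first homogeneous coordinate does not vanish identically on $Y$, and we identify points with their affine coordinates $y_1,\dots,y_N$. Let $\Z^{(\Q)}$ be the free abelian group with basis $(u_q)_{q\in\Q}$.

We first pass to a limit of the cubes of Section~\ref{sec:cube}. The use of Ramsey's theorem is that of Ehrenfeucht and Mostowski~\cite{EM}.

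\begin{proposition}\label{prop:limit}
There is a field $F$, generated over $\C$ by points $P_x\in Y(F)$ indexed by $x\in\Z^{(\Q)}$, such that the following hold.
\begin{enumerate}[(a)]
\item Each $P_x$ is a generic point of $Y_\C$. Every automorphism of $\C/\Qb$ extends to an automorphism of $F$ that fixes all the $P_x$.
\item The translations of $\Z^{(\Q)}$ and the increasing bijections of $\Q$ induce $\C$-automorphisms of $F$, by acting on the indices of the $P_x$.
\item For $q\in\Q$, the point $P_{u_q}$ is not algebraic over $F_q=\C(P_x\colon x_q=0)$. In particular, $\dim Y>0$.
\item For $g\in\C(Y)$, the function $x\mapsto g(P_{x_1u_1+\dots+x_ku_k})$ on $Q_k$ has $\rho_k$ bounded in $k$. If $g$ is a quotient of two integral linear combinations of $1,y_1,\dots,y_N$, then $\rho_k\le1/\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose points $P_\nu\in\Sigma_\nu\cap Y$ such that every proper closed subset of $Y$ contains only finitely many of them, and let $K_\nu$ be the corresponding number fields. For each of the $\nu$ primes in the definition of $\Sigma_\nu$, choose a nontrivial inertia element in $\gal(K_\nu(P_\nu)/K_\nu)$. By Lemma~\ref{lem:one}, applied to a coordinate of $P_\nu$, no element is chosen more than $2/\eps+1$ times. We thus get \emph{distinct} elements $\sigma_{\nu,1},\dots,\sigma_{\nu,n_\nu}$, attached to distinct primes, with $n_\nu\to\infty$.

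These primes have residue characteristic at least $e^\nu$. Lifting the $\sigma_{\nu,i}$ to inertia elements of $\gal(\Qb/K_\nu)$, we see that for large $\nu$ they extend to automorphisms of $\Qb$ that are trivial on any given number field.

Let $\mathcal A$ be the polynomial ring over $\Qb$ in the $N$-tuples of variables $T_x$, for $x\in\Z^{(\Q)}$. It is countable. Let $\Psi\in\mathcal A$ involve only indices supported on $q_1<\dots<q_r$. For $i_1<\dots<i_r\le n_\nu$, we can evaluate $\Psi$ at
$$T_x=\sigma_{\nu,i_1}^{x_{q_1}}\cdots\sigma_{\nu,i_r}^{x_{q_r}}P_\nu.$$
By the finite Ramsey theorem and a diagonal argument, we can pass to a subsequence and discard some of the $\sigma_{\nu,i}$, keeping $n_\nu\to\infty$, so that the following holds. For each $\Psi$, either all these values vanish for all large $\nu$, or none of them vanishes for any large $\nu$.

The polynomials of the first kind form a prime ideal $\mathfrak a$. It is invariant under increasing bijections of $\Q$ by construction. It is invariant under translations because, for large $\nu$, the lifts of the $\sigma_{\nu,i}$ fix the coefficients of $\Psi$. Let $F$ be the field of fractions of the domain $(\mathcal A/\mathfrak a)\otimes_{\Qb}\C$, and let $P_x$ be the image of $T_x$. Then (a) and (b) hold.

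The points $P_{u_q}$ are pairwise distinct, since the $\sigma_{\nu,i}P_\nu$ are. Suppose that $P_{u_q}$ is algebraic over the field generated by finitely many $P_x$ with $x_q=0$. The increasing bijections that fix the supports of these $x$ pointwise move $q$ to infinitely many positions. By (b), the point $P_{u_q}$ would have infinitely many conjugates over that field. This proves (c).

Let $g$ be a quotient as in (d). Then $h(g(P_\nu))\le h(P_\nu)+O(1)$. Ranks are determined by the vanishing of minors, so for fixed $k$ and large $\nu$ the number $\rho_k$ in (d) is the one attached to $g(P_\nu)$ and $\sigma_{\nu,1},\dots,\sigma_{\nu,k}$. By Proposition~\ref{prop:rank}, it is at most $(h(P_\nu)+O_{g,k}(1))/(\eps h(P_\nu)+\nu)$, and hence at most $1/\eps$. The claim for arbitrary $g$ follows from~\eqref{eq:field}.
\end{proof}

Let $n=\dim Y$ and fix $m\ge1$. Put $F^{(i)}=F_i$ for $1\le i\le m$, and $F^{(i)}=\C$ for $m<i<m+n$. For each $i$, choose a transcendence basis of $F/F^{(i)}$ and a new indeterminate $\xi_{i,b}$ for each of its elements $b$. Let $F'$ be the field generated over $F$ by all the $\xi_{i,b}$. Let $\partial_i$ be the derivation of $F'$ that kills $F^{(i)}$ and all the new indeterminates, and sends each $b$ in the $i$-th basis to $\xi_{i,b}$. For $x\in Q$, set
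$$\tilde x=u_1+\dots+u_m+\sum_{j\ge1}x_ju_{m+j},\qquad J_x=(P_{\tilde x},\partial_1P_{\tilde x},\dots,\partial_{m+n-1}P_{\tilde x}).$$

\begin{lemma}\label{lem:jets}
All the $J_x$ satisfy the same algebraic relations over $\C$. With the embeddings $J_0\mapsto J_x$, the field $E=\C(J_0)$ is a cube field. For each $i\le m$, the $n$ tangent vectors $\partial_iP_{\tilde0},\partial_{m+1}P_{\tilde0},\dots,\partial_{m+n-1}P_{\tilde0}$ are linearly independent.
\end{lemma}

\begin{proof}
Let $V_i(x)$ be the $F$-vector space of all $\partial P_{\tilde x}$, where $\partial$ runs over the $F^{(i)}$-derivations of $F$. The vectors $\partial_iP_{\tilde x}$ are independent generic elements of the spaces $V_i(x)$. So a polynomial over $\C$ vanishes at $J_x$ if and only if it vanishes on $\{P_{\tilde x}\}\times\prod_iV_i(x)$. The translation by $\tilde x-\tilde0$ preserves every $F^{(i)}$, and hence it maps $V_i(0)$ onto $V_i(x)$. This proves the first claim. The second one follows from parts (b) and (d) of Proposition~\ref{prop:limit}, together with~\eqref{eq:field} and~\eqref{eq:der}.

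For $i\le m$, the translation by $\tilde0-u_i$ preserves $F_i$, so $V_i(0)\ne0$ by (c). For $i>m$, the space $V_i(0)$ is the whole tangent space of $Y$, by (a). This proves the last claim.
\end{proof}

We regard $\C(Y)$ as a subfield of $E$, and the $\partial_i$ as derivations $\C(Y)\to E$. The next lemma is the place where we use that $\partial_i$ fixes a face of the cube when $i\le m$.

\begin{lemma}\label{lem:bend}
Let $g\in\C(Y)$ satisfy $\partial_ig\ne0$ for all $i$. Then, for all $i$ and all $r\ge1$,
$$\ex\bigl((\partial_ig)^rI_{[-r,0]},A_{[0,r]}\bigr)=0\qquad\text{and}\qquad\ex\bigl(\partial_1g\cdots\partial_mg\cdot I_{[-m,0]},z^mA_{[0,m]}\bigr)=0.$$
\end{lemma}

\begin{proof}
For derivations $D_1,\dots,D_r$ of $F'$ and a function $b$ on a finite cube, Leibniz's rule gives
$$r!\,(D_1g)\cdots(D_rg)\,b=\sum_{a=0}^r\binom ra(-g)^{r-a}D_1\cdots D_r(g^ab).$$
Derivations preserve $\cR$. Hence, on every finite cube,
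\begin{equation}\label{eq:leibniz}
(D_1g)\cdots(D_rg)\,I_{[-r,0]}\subseteq A_{[0,r]}.
\end{equation}
This proves the first equality.

For the second one we work with finite $k$, on the cube $Q_m\times Q_k$ spanned by $u_1,\dots,u_{m+k}$. Write $A$ and $I$ for the filtrations $A_{[0,m]}$ and $I_{[-m,0]}$ on this cube. Write $\cR^y,A^y,I^y$ for the corresponding filtrations formed on the face $\{y\}\times Q_k$. By Proposition~\ref{prop:limit}(b), there are numbers $\alpha_k$ and $\beta_k$, depending only on the dimension of the cube, such that
$$\chi(A^y)=\alpha_k,\quad\chi(A)=\alpha_{m+k},\quad\chi(I^y)=\beta_k,\quad\chi(I)=\beta_{m+k}.$$
They are bounded in $k$, by (d).

Order the $y\in Q_m$ so that the number $|y|$ of ones is nondecreasing. For a filtration $\Lambda$, let $\mathrm{gr}_y\Lambda$ consist of the restrictions to the face $y$ of those elements of $\Lambda$ that vanish on all earlier faces. Using the monomial basis, one sees that $\mathrm{gr}_y\cR=z^{|y|}\cR^y$. Hence $\mathrm{gr}_yA\supseteq z^{|y|}A^y$, and counting dimensions gives
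\begin{equation}\label{eq:faces}
\alpha_{m+k}-\alpha_k=2^{-m}\sum_y\ex(\mathrm{gr}_yA,z^{|y|}A^y).
\end{equation}
Thus $\alpha_k$ is nondecreasing along each residue class modulo $m$. Since it is bounded, every term in~\eqref{eq:faces} tends to $0$ as $k\to\infty$. In particular, for the last face $\mathbf1=(1,\dots,1)$,
\begin{equation}\label{eq:sub}
\ex(\mathrm{gr}_{\mathbf1}A,z^mA^{\mathbf1})\to0.
\end{equation}

Now reverse the order of the faces, and let $\mathrm{gr}'_y$ denote the resulting graded pieces. Replacing $x_i$ by $1-x_i$ for $i\le m$, we get $\mathrm{gr}'_y\cR=z^{m-|y|}\cR^y$. Hence $\mathrm{gr}'_yI\subseteq z^{m-|y|}I^y$, and
$$\beta_k-\beta_{m+k}=2^{-m}\sum_y\ex(z^{m-|y|}I^y,\mathrm{gr}'_yI).$$
Again every term tends to $0$. The face $\mathbf1$ now comes first, so $\mathrm{gr}'_{\mathbf1}I$ is the restriction $I|_{\mathbf1}$ of $I$ to it. Therefore
\begin{equation}\label{eq:quot}
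\ex(I^{\mathbf1},I|_{\mathbf1})\to0.
\end{equation}

The function $U=\partial_1g\cdots\partial_mg$ vanishes outside the face $\mathbf1$, because $\partial_i$ kills $F_i$. So~\eqref{eq:leibniz} gives $U\cdot I|_{\mathbf1}\subseteq\mathrm{gr}_{\mathbf1}A$. Together with~\eqref{eq:sub} and~\eqref{eq:quot}, this yields $\ex(UI^{\mathbf1},z^mA^{\mathbf1})\to0$. This is the claim, since $E$ is defined by the face $\mathbf1$.
\end{proof}

Fix a projective resolution $\pi\colon Y'\to Y$ and an embedding $Y'\subseteq\PP^{N'}$, both over $\Qb$ and independent of $m$. Let $s_0=1,s_1,\dots,s_{N'}\in\Qb(Y)$ be the coordinates of this embedding, which we take to be linearly independent. For $v\in\mathcal V$, put
$$\lambda_i(v)=\min_{a,b}v(s_a\partial_is_b-s_b\partial_is_a)-2\min_av(s_a).$$
This is the order of vanishing at $v$ of the tangent vector $\partial_i$ on $Y'$. Let $\ell$ be the map that Proposition~\ref{prop:ell} attaches to $E$.

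\begin{proposition}\label{prop:positive}
We have $\ell(\lambda_i)\ge0$ for all $i$. Moreover,
$$\ell(\lambda_1)+\dots+\ell(\lambda_m)\ge m-\kappa(m),$$
where the function $\kappa$ does not depend on $m$ and satisfies $\kappa(r)=o(r)$.
\end{proposition}

\begin{proof}
For $t\in\C$, put $s(t)=\sum_at^as_a$, $s'(t)=\sum_bt^{(N'+1)b}s_b$ and $g_t=s'(t)/s(t)$. By parts (a) and (b) of Proposition~\ref{prop:limit}, the function $\kappa_{g_t}$ is the same for all transcendental $t$ and all $m$. Call it $\kappa$.

We have
$$s(t)^2\,\partial_ig_t=\sum_{a,b}t^{a+(N'+1)b}(s_a\partial_is_b-s_b\partial_is_a).$$
The exponents of $t$ are distinct, so this is a nonzero polynomial in $t$. Given $v\in\mathcal V$ and a nonzero $\Psi\in E[T]$, the number $v(\Psi(t))$ equals the least valuation of a coefficient of $\Psi$, except for at most $\deg\Psi$ values $t\in\C$. Hence there is a number $M_0$, independent of $v$, such that
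\begin{equation}\label{eq:generic}
v(\partial_ig_t)-2\min(0,v(g_t))=\lambda_i(v)\quad\text{for all }i,
\end{equation}
except for at most $M_0$ values of $t$.

Choose $M$ transcendental numbers $t$ with $\partial_ig_t\ne0$ for all $i$. By Lemma~\ref{lem:bend}, we can apply Lemma~\ref{lem:poles} to each $g_t$, with $r=c=m$ and $U=\partial_1g_t\cdots\partial_mg_t$. Summing over $t$ and using~\eqref{eq:generic}, we get
$$(M-M_0)\,\ell\bigl((m\,v(z)-\lambda_1-\dots-\lambda_m)^+\bigr)\le M\kappa(m).$$
Let $M\to\infty$. Since $\ell(v(z))=1$, the second claim follows. The same argument with $c=0$ and $U=(\partial_ig_t)^r$ gives $-r\ell(\lambda_i)\le\kappa(r)$ for every $r$, which proves the first claim.
\end{proof}

\section{Abelian points and rational curves}\label{sec:proofs}

We can now prove our two main results, starting with the one on ramification.

\setcounter{mainthm}{1}
\begin{mainthm}\label{thm:ram}
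Let $X\subseteq\PP^N$ be a projective variety over $\Qb$ and let $\eps>0$. There exist an integer $B$ and a closed subset $Z\subseteq X$, possibly empty, with the following properties.
\begin{enumerate}
\item Every irreducible component $Y$ of $Z$ has positive dimension and satisfies $a(Y)\ge\eps$. In particular, it is uniruled.
\item If $K$ is any number field and $P\in(X\setminus Z)(\Qb)$ is abelian over $K$, then fewer than $B$ primes of $K$ ramify in $K(P)$ with weight at least $\eps h(P)+B$.
\end{enumerate}
\end{mainthm}

\begin{proof}
The Zariski closures of the sets $\Sigma_B\cap X$ decrease with $B$, so they equal a fixed closed set $Z$ for all large $B$. For such a $B$, property (2) holds by definition. Let $Y$ be an irreducible component of $Z$. Then $\Sigma_B\cap Y$ is dense in $Y$ for every $B$, so the results of Section~\ref{sec:deform} apply. In particular, $n=\dim Y>0$.

Suppose that $a(Y)<\eps$. Choose a rational number $t$ with $\max(0,a(Y))<t<\eps$, and then choose $m$ such that
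\begin{equation}\label{eq:choice}
1-\frac{\kappa(m)}m>\frac t\eps.
\end{equation}
The class $K_{Y'}+t\pi^*H$ is big, being the sum of a pseudo-effective class and a big one. Hence for some $M\ge1$ with $Mt\in\Z$ there is a nonzero rational $M$-canonical form $\omega$ on $Y'$ whose poles are bounded by $Mt$ times the pull-back of the hyperplane at infinity.

By Proposition~\ref{prop:positive}, there is $i\le m$ with $\ell(\lambda_i)\ge1-\kappa(m)/m$. By Lemma~\ref{lem:jets}, the element
$$\theta=\omega(\partial_i\wedge\partial_{m+1}\wedge\dots\wedge\partial_{m+n-1})\in E$$
is nonzero. Let $W$ be the set of nonzero functions among $1,y_1,\dots,y_N$.

Let $v\in\mathcal V$, and let $\xi$ be the centre on $Y'_\C$ of its restriction to $\C(Y)$. Choose $y\in W$ with $v(y)$ minimal, and $a$ with $v(s_a)$ minimal. The form $\omega/y^{Mt}$ is regular at $\xi$. The differentials $d(s_b/s_a)$ generate the cotangent sheaf at $\xi$, and $v(\partial_j(s_b/s_a))\ge\lambda_j(v)$ for all $b$ and $j$. Therefore
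$$v(\theta)\ge M\Bigl(\lambda_i(v)+\sum_{j>m}\lambda_j(v)\Bigr)-Mt\,\mu_W(v).$$

We apply $\ell$ to this inequality. Repeated use of Proposition~\ref{prop:ell}(2) bounds $\ell(\mu_W)$ by a supremum of numbers $\tau(f,f')$, where $f$ and $f'$ are nonzero integral linear combinations of elements of $W$. By~\eqref{eq:tau} and parts (b) and (d) of Proposition~\ref{prop:limit}, we get $\ell(\mu_W)\le1/\eps$. Since $\ell(v(\theta))=0$ and $\ell(\lambda_j)\ge0$, we conclude that
$$0\ge1-\frac{\kappa(m)}m-\frac t\eps.$$
This contradicts~\eqref{eq:choice}.
\end{proof}

\setcounter{mainthm}{0}
\begin{mainthm}\label{thm:growth}
Let $K$ be a number field, let $X\subseteq\PP^N$ be a projective variety over $K$ and let $d\ge2$.
\begin{enumerate}
\item For every $C>0$, all positive-dimensional components of the Zariski closure of
$$\{P\in X(\Kd)\colon h(P)\le C\log\log(2+\deg_KP)\}$$
are uniruled. Hence, if $X_{\Qb}$ contains no rational curve, then
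$$\frac{h(P)}{\log\log\deg_KP}\to\infty\quad\text{as }\deg_KP\to\infty,\ P\in X(\Kd).$$
\item If $X_{\Qb}$ contains a rational curve then, after a finite extension of $K$, the set in (1) is infinite for some $C$.
\end{enumerate}
\end{mainthm}

\begin{proof}
(1) The group $\gal(\Kd/K)$ is killed by $d!$. By local class field theory, its inertia group at $\p$ is a quotient of $\mathcal O_\p^\times/(\mathcal O_\p^\times)^{d!}$, whose order is bounded independently of $\p$. The inertia groups generate a subgroup of index at most the narrow class number of $K$. Hence there is $c=c(K,d)\ge2$ such that all ramification indices in $\Kd/K$ are at most $c$, and every subextension ramified at exactly $s$ finite primes has degree at most $c^{s+1}$.

Let $Y$ be a positive-dimensional component of the closure. Apply Theorem~\ref{thm:ram} to $Y$ with $\eps=1/(4Cc[K:\Q])$, obtaining $B$ and $Z$. Let $P\in Y$ belong to the set in the statement, and let $s$ be the number of finite primes that ramify in $K(P)$. If $s$ is large, then $h(P)\le2C\log s$. At least $s/2$ of these primes have residue characteristic at least $s/(2[K:\Q])$. For large $s$, their weights are at least
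$$\frac{\log s-\log(2[K:\Q])}{c[K:\Q]}\ge\frac{\log s}{2c[K:\Q]}+B\ge\eps h(P)+B.$$
So $P\in Z$ as soon as $s$ is large enough. The remaining points have bounded degree and bounded height, and are finite in number by Northcott's theorem. It follows that $Z=Y$, so $Y$ is uniruled.

If $X_{\Qb}$ contains no rational curve, the set in the statement is therefore finite for every $C$. This gives the limit.

(2) After extending $K$, there is a morphism $f\colon\PP^1\to X$ over $K$ that is birational onto its image. Let $p_i$ be the $i$-th prime and let $\alpha_s=\sqrt{p_1}+\dots+\sqrt{p_s}\in\Kd$. For large $s$ we have $K(f(\alpha_s))=K(\alpha_s)$, and this field has degree at least $2^s/[K:\Q]$ over $K$. On the other hand $h(\alpha_s)\le\log(s\sqrt{p_s})$, so $h(f(\alpha_s))=O(\log s)$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $X\subseteq\PP^\delta$ be the rational normal curve of degree $\delta$, so that $a(X)=2/\delta$. Fix $B$, and for large $T$ choose distinct primes $p_1,\dots,p_B$ in $[T,2T]$. Put $\alpha=\sqrt{p_1}+\dots+\sqrt{p_B}$ and $P=(1:\alpha:\dots:\alpha^\delta)$. Each $p_i$ ramifies in $\Q(P)$ with weight at least $\frac12\log T$, while
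$$h(P)\le\frac\delta2\log T+O_{B,\delta}(1).$$
If $\eps<1/\delta$, these points lie in $\Sigma_B$ for all large $T$. Hence we must take $Z=X$ in Theorem~\ref{thm:ram}, whatever the value of $B$. This shows that the inequality $a(Y)\ge\eps$ cannot be replaced by $a(Y)\ge c\,\eps$ for any $c>2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS} M. Baker and J. H. Silverman, \emph{A lower bound for the canonical height on abelian varieties over abelian extensions}, Math. Res. Lett. \textbf{11} (2004), 377--396.

\bibitem{BM} V. V. Batyrev and Yu. I. Manin, \emph{Sur le nombre des points rationnels de hauteur born\'e des vari\'et\'es alg\'ebriques}, Math. Ann. \textbf{286} (1990), 27--43.

\bibitem{BDHS} I. Ben Yaacov, P. Destic, E. Hrushovski and M. Szachniewicz, \emph{Globally valued fields: foundations}, preprint, 2024.

\bibitem{BZ} E. Bombieri and U. Zannier, \emph{A note on heights in certain infinite extensions of $\mathbb Q$}, Rend. Lincei Mat. Appl. (9) \textbf{12} (2001), 5--14.

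\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{EM} A. Ehrenfeucht and A. Mostowski, \emph{Models of axiomatic theories admitting automorphisms}, Fund. Math. \textbf{43} (1956), 50--68.

\bibitem{FOZ} A. Ferraguti, A. Ostafe and U. Zannier, \emph{Cyclotomic and abelian points in backward orbits of rational functions}, Adv. Math. \textbf{438} (2024), 109463.

\bibitem{FP} A. Ferraguti and C. Pagano, \emph{$K^{\mathrm{ab}}$ has the Bogomolov property for canonical heights}, arXiv:2609.24938.

\bibitem{MTWY} S. H. Man, N. Technau, M. Widmer and P. Yatsyna, \emph{Height lower bounds for elements of highly composite rings}, arXiv:2608.11904.

\bibitem{Mori} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. (2) \textbf{110} (1979), 593--606.

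\bibitem{Sei} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem{Sil} J. H. Silverman, \emph{Lower bounds for height functions}, Duke Math. J. \textbf{51} (1984), 395--403.

\bibitem{Wid} M. Widmer, \emph{On the Northcott property for infinite extensions}, arXiv:2310.11337.

\end{thebibliography}

\end{document}
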